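\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,enumitem,booktabs,cite,hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROB}{Problem}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\numberwithin{equation}{section}

\title{Which graphs are minors of expanders\\ and of randomly perturbed graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph $F$ we determine, up to a constant factor, how large a bounded-degree expander or a sparse random graph must be in order to contain $F$ as a minor. The answer is an explicit quantity that depends only on the degree sequence of $F$ and on the order of its automorphism group. If $F$ has minimum degree at least three, the same quantity is the number of random edges that must be added to a bounded-degree tree to create an $F$ minor. It follows that random graphs are the worst expanders for every single minor: a graph that is a minor of the random cubic graph on $n$ vertices with probability at least $e^{-n}$ is a minor of every bounded-degree expander on at least $Cn$ vertices.
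\end{abstract}

\section{Introduction}

Sparse random graphs contain large minors, and so do graphs with only a little randomness in them. Let $H$ be a connected graph on $n$ vertices with maximum degree at most $\Delta$, and let $R:=H\cup G(n,p)$ with $p\le 2/n$. Extending work of Dowden, Kang, and Krivelevich~\cite{DKK}, Kang, Kang, Kim, and Oum~\cite{KKKO} showed that the tree-width, genus, and Hadwiger number of $R$ are large whatever $H$ is; see also~\cite{AHK}. They identified three kinds of graphs that are likely to be minors of $R$. These are cycles and forests of order $\Omega(n^2p/\Delta)$ and, for bounded $\Delta$, complete graphs of order $\Omega(\sqrt{n^2p})$. This raises the question of which graphs $F$ are likely to be minors of $R$.

The same question has a longer history for expanders. An $N$-vertex graph is an \emph{$\alpha$-expander} if every set $X$ of at most $N/2$ vertices has at least $\alpha|X|$ neighbours outside $X$. Fix $\alpha$ and the maximum degree. Such a graph has a complete minor of order $\Omega(\sqrt N)$. This was announced by Kawarabayashi and Reed~\cite{KR} and proved by Krivelevich and Nenadov~\cite{KN1}, after Fountoulakis, K\"uhn, and Osthus~\cite{FKO1,FKO2} had treated sparse random graphs. An expander also contains every graph with at most $cN/\log N$ vertices and edges as a minor. This improvement of a theorem of Kleinberg and Rubinfeld~\cite{KlR} is due to Chuzhoy and Nimavat~\cite{CN} and to Krivelevich and Nenadov (see~\cite{Kri,KN2}). Thus some graphs with $m$ edges are forced by expanders of order $O(m)$, while others, such as grids, require order $m\log m$.

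We answer the question for every $F$. Let $F$ have $v\ge1$ vertices, $m$ edges, and degrees $d_u$. Let $\pi(F)$ be the probability that the configuration model with the degree sequence of $F$ produces a graph isomorphic to $F$, and define
\[
 \kappa(F):=v+m+\log\frac1{\pi(F)} .
\]
We will see that, up to absolute constant factors,
\begin{equation}\label{eq:explicit}
 \kappa(F)\asymp v+m+\max\Big(0,\ (m-v)\log(v+m)-\sum_{u}d_u\log d_u+\log|\Aut F|\Big).
\end{equation}
All logarithms are natural and $0\log0=0$. Table~\ref{tab} lists some values.

\begin{THM}\label{thm:expander}
For all $\alpha>0$ and $\Delta\ge3$ there is a constant $C$ such that, for every graph $F$, every $\alpha$-expander with maximum degree at most $\Delta$ and at least $C\kappa(F)$ vertices contains $F$ as a minor.
\end{THM}

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\toprule
$F$ & order of $\kappa(F)$\\
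\midrule
a forest or a cycle on $v$ vertices & $v$\\
$t\ge2$ disjoint triangles & $t\log t$\\
$K_{s,t}$ & $st$\\
any $d$-regular graph on $v$ vertices, $d\ge3$ & $vd\log(2v/d)$\\
the incidence graph of $[k]$ and its $r$-subsets, $r\ge2$ fixed, $k>2r$ & $k^r$\\
any graph with $v$ vertices and $m\ge1$ edges & at most $v+m\log(2v^2/m)$\\
\bottomrule
\end{tabular}
\caption{Some values of $\kappa$.}\label{tab}
\end{table}

The two results on expanders quoted above are the cases $m\asymp v^2$ and $m\asymp v$ of the last row. Random regular graphs are expanders, so the next theorem shows that Theorem~\ref{thm:expander} is best possible for \emph{each} graph $F$, apart from the constant. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

\begin{THM}\label{thm:random}
Let $G$ be either $G(n,c/n)$ with $c>1$ fixed, or the random $d$-regular graph on $n$ vertices with $d\ge3$ fixed. There are constants $c_1,c_2>0$ such that the following hold.
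\begin{enumerate}[label=\rm(\alph*)]
\item Whp $G$ contains all graphs $F$ with $\kappa(F)\le c_1n$ as minors.
\item If $\kappa(F_n)\ge c_2n$, then whp $F_n$ is not a minor of $G$.
\end{enumerate}
\end{THM}

The probability in (b) is exponentially small for regular graphs. This gives a statement in which $\kappa$ does not appear.

\begin{COR}\label{cor:worst}
For all $\alpha>0$ and $\Delta\ge3$ there is a constant $C$ with the following property. If the random cubic graph on $n$ vertices has an $F$ minor with probability at least $e^{-n}$, then every $\alpha$-expander with maximum degree at most $\Delta$ and at least $Cn$ vertices has an $F$ minor.
\end{COR}

For randomly perturbed graphs we obtain the following.

\begin{THM}\label{thm:perturbed}
Let $H$ be a connected $n$-vertex graph with maximum degree at most $\Delta$. Assume that $p\le2/n$ and $n^2p/\Delta\to\infty$, and let $R:=H\cup G(n,p)$.
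\begin{enumerate}[label=\rm(\alph*)]
\item Whp $R$ contains all graphs $F$ with $\kappa(F)\le cn^2p/\Delta$ as minors, where $c>0$ is an absolute constant.
\item If $H$ is a tree, $\Delta$ is fixed, and $F_n$ has minimum degree at least $3$ and $\kappa(F_n)\ge C(\Delta)n^2p$, then whp $F_n$ is not a minor of $R$.
\end{enumerate}
\end{THM}

Part (a) includes the three kinds of minors from~\cite{KKKO} mentioned above. (For growing $\Delta$, the bound of~\cite{KKKO} on the Hadwiger number can be stronger than the one given by (a).) In (b) some degree condition is needed, because $H$ itself may have long paths.

All the positive results come from one deterministic statement. Call an $N$-vertex graph \emph{joined} if there is an edge between any two disjoint sets of at least $N/200$ vertices each. No bound on the degrees is assumed.

\begin{LEM}[Key lemma]\label{lem:key}
There is an absolute constant $C_0$ such that every joined graph with at least $C_0\kappa(F)$ vertices contains $F$ as a minor.
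\end{LEM}

Here is the idea of the proof. If $\kappa(F)\le n$, then $F$ becomes a forest once we remove its vertices of large degree and $O(n/\log n)$ edges. We embed this forest first, with a pendant leaf in place of every removed edge. Each vertex of large degree must then be built as a connected set that reaches its leaves. Reaching prescribed leaves would be too expensive. However, we may first move the leaves by any automorphism of the forest, and the bound on $\kappa(F)$ says that there are very many ways to do so. We show that a large part of these choices has a product structure. We also show that in an expander every large product family has a member that lies in a small connected set.

Section~\ref{sec:prelim} contains definitions and estimates for $\kappa$. In Section~\ref{sec:apply} we deduce the positive results from the key lemma. Section~\ref{sec:decomp} describes the structure of $F$, and Section~\ref{sec:connected} provides the tools used in the host graph. These are combined in Section~\ref{sec:key} to prove the key lemma. The negative results and Corollary~\ref{cor:worst} are proved in Section~\ref{sec:sharp}, and Section~\ref{sec:disc} contains open problems.

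\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
A \emph{model} of $F$ in $G$ is a family of disjoint connected vertex sets of $G$, called \emph{branch sets} and indexed by $V(F)$, such that adjacent vertices of $F$ have adjacent branch sets. The graph $F$ is a \emph{minor} of $G$ if it has a model in $G$.

In the \emph{configuration model} each vertex $u$ receives $d_u$ half-edges, and the half-edges are paired uniformly at random. For fixed $d$, the $d$-regular configuration model is simple with probability bounded away from zero, and conditioned on this it is the random $d$-regular graph~\cite{JLR}.

We write $(x)_t=x(x-1)\cdots(x-t+1)$, and note that $(x)_t\ge(x/e)^t$ for integers $x\ge t$. By Stirling's formula, for integers $0\le x=O(n)$,
\begin{equation}\label{eq:stirling}
 \log x!=x\log n+O(n)\qquad\text{and}\qquad\log(2x-1)!!=x\log n+O(n).
\end{equation}

\subsection{Estimates for $\kappa$}
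For a graph $F$ with $v$ vertices, $m$ edges, and degrees $d_u$, put
\[
 \Psi_n(F):=(m-v)\log n-\sum_ud_u\log d_u+\log|\Aut F| .
\]

\begin{LEM}\label{lem:psi}
Let $n\ge v+m$. Then
\begin{enumerate}[label=\rm(\alph*)]
\item $\Psi_n(F)=\log(1/\pi(F))+O(n)$;
\item $\Psi_n(F')\le\log(1/\pi(F))+O(n)$ for every subgraph $F'$ of $F$.
\end{enumerate}
\end{LEM}
\begin{proof}
(a) If $F$ has $v_j$ vertices of degree $j$, then
\begin{equation}\label{eq:pi}
 \pi(F)=\frac{\prod_jv_j!}{|\Aut F|}\cdot\frac{\prod_ud_u!}{(2m-1)!!}.
\end{equation}
The number $v!/\prod_jv_j!$ of rearrangements of the degree sequence lies between $1$ and $2^{2m+v}$. Now apply \eqref{eq:stirling} and $\log d!=d\log d+O(d)$.

(b) Let $F'$ have $v'$ vertices, $m'$ edges, and degrees $d'_u$. The probability $\pi(F)$ is at most the expected number of copies of $F'$ in the configuration model for $F$, which is
\[
 \frac1{|\Aut F'|}\sum_{\varphi}\prod_{u\in V(F')}(d_{\varphi(u)})_{d'_u}\cdot\frac{(2m-2m'-1)!!}{(2m-1)!!}.
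\]
Here $\varphi$ ranges over the at most $n^{v'}$ injections from $V(F')$ to $V(F)$. Since $(d)_{d'}\le2^dd'!$, the expression is at most $\exp(-\Psi_n(F')+O(n))$.
\end{proof}

Part (a) with $n=v+m$ gives \eqref{eq:explicit}. Let us check Table~\ref{tab}. By \eqref{eq:pi} and convexity,
\[
 \log(1/\pi(F))\le\log(2m-1)!!-\sum_u\log d_u!\le m\log\frac{v^2}{2m}+2m .
\]
This proves the last row, and the first inequality also settles $K_{s,t}$. For a $d$-regular graph we have $\Psi_{vd}(F)\ge v(d/2-1)\log(v/d)-2v\log d$, which gives the matching lower bound. A forest with $t$ components has at most $v^t\prod_ud_u!$ automorphisms. The other entries follow directly from \eqref{eq:explicit}.

\section{Minors in expanders and in perturbed graphs}\label{sec:apply}

In this section we assume Lemma~\ref{lem:key}. It is then enough to find a large joined minor in each host graph.

\begin{LEM}\label{lem:amplify}
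For all $\alpha>0$ and $\Delta\ge3$ there is $c>0$ such that, for large $N$, every $N$-vertex $\alpha$-expander $G$ with maximum degree at most $\Delta$ has a joined minor on at least $cN$ vertices.
\end{LEM}
\begin{proof}
Consider the random walk that moves to each neighbour with probability $1/(2\Delta)$ and otherwise stays put, started from a uniformly random vertex. By Cheeger's inequality (see~\cite{HLW}), its nontrivial eigenvalues lie in $[0,\lambda]$ for some $\lambda=\lambda(\alpha,\Delta)<1$. Let $\eta>0$, let $\delta:=\eta/(800\Delta)$, and let $\ell$ be the least integer with $\lambda^\ell\le\delta/2$. As $\ell=O(\log(1/\eta))$, we can fix $\eta$ so that $16\ell\eta^3\le\delta^2$. By the expander mixing lemma, for any sets $X,X'$ of at least $\delta N$ vertices each, a walk of length $\ell$ starts in $X$ and ends in $X'$ with probability at least $\delta^2/2$.

Let $M$ be a large constant. By the tree partitioning lemma of~\cite{KKKO}, all but fewer than $M$ vertices of $G$ can be partitioned into connected sets with sizes between $M$ and $\Delta M$. Declare each of these sets a \emph{terminal} independently with probability $\eta$. Call a walk \emph{bad} if it starts and ends in distinct terminals and visits a third one. A random walk of length $\ell$ is bad with probability at most $\ell\eta^3$, on average over the choice of terminals. Hence we can fix the terminals so that this probability is at most $\delta^2/4$ and their number $k$ satisfies $\eta N/(4\Delta M)\le k\le N/M$. Any $k/200$ terminals then cover at least $\delta N$ vertices.

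Sample $t:=\lceil200N/(\delta^2M)\rceil$ independent walks of length $\ell$. Take two disjoint families of at least $k/200$ terminals each. The number of walks that are not bad and lead from the first family to the second is binomial with mean at least $50N/M$. By Chernoff's inequality and a union bound over at most $4^k$ pairs of families, whp all these numbers are at least $25N/M$.

The expected number of pairs of intersecting walks is at most $t^2(\ell+1)^2/N$, which is at most $N/M$ if $M$ is large. So with positive probability we can also make the walks disjoint by discarding at most $4N/M$ of them. A remaining walk that joins two terminals and is not bad contains a path between them whose interior avoids all terminals. Contracting the terminals and these paths gives a joined minor on $k$ vertices.
\end{proof}

Theorem~\ref{thm:expander} follows from Lemmas~\ref{lem:key} and~\ref{lem:amplify}. For random graphs, observe that $G(k,q)$ is whp joined if $k\to\infty$ and $kq\ge10^5$, because $4^k(1-q)^{(k/200)^2}\to0$.

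\begin{proof}[Proof of Theorem~\ref{thm:random}(a)]
The random $d$-regular graph is whp an $\alpha$-expander for some $\alpha=\alpha(d)>0$~\cite{Bol}, so Theorem~\ref{thm:expander} applies. For $G(n,c/n)$, fix $1<c'<c$ and expose $G(n,c'/n)$ first. Whp it has a path on $\Omega(n)$ vertices~\cite{AKS}. Cut this path into $k=\Omega(n/M)$ subpaths with $M$ vertices each, and contract them. The remaining random edges yield $G(k,q)$ as a minor, with $q\ge1-\exp(-(c-c')M^2/n)$. For a large constant $M$ we have $kq\ge10^5$, and Lemma~\ref{lem:key} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perturbed}(a)]
We use the key lemma of~\cite{KKKO}. It states that if $C\ge8$ is a constant, $p\le2/n$, and $\Delta\le n^2p/(4800C)$, then whp $H\cup G(n,p)$ has at least $n^2p/(9600C\Delta)$ disjoint connected subgraphs, each with at least $96C\Delta/(np)$ vertices. As in~\cite{KKKO}, we expose the edges in two rounds, and apply this lemma with $p/2$ in place of $p$ and with $C=10^6$. After contracting the subgraphs, the second round yields $G(k,q)$ as a minor, where
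\[
 k\ge\frac{n^2p}{19200C\Delta}\qquad\text{and}\qquad q\ge1-\exp\Big(-\frac p2\Big(\frac{192C\Delta}{np}\Big)^2\Big).
\]
Then $k\to\infty$ and $kq\ge\frac12\min(k,\,0.96C\Delta)\ge10^5$, so Lemma~\ref{lem:key} applies.
\end{proof}

\section{Decomposing a graph into a tree and few hubs}\label{sec:decomp}

Throughout this section, $n$ is large and $F$ is a graph with $\kappa(F)\le n$. In this section and the next two, all implicit constants are absolute.

Let $A$ be the set of vertices of $F$ with degree greater than $n^{1/10}$, so that $|A|\le2n^{9/10}$. Let $D$ be a smallest set of edges such that $F-A-D$ is a forest.

\begin{LEM}\label{lem:fewcycles}
$|D|=O(n/\log n)$.
\end{LEM}
\begin{proof}
Let $F'$ be the $2$-core of $F-A$, with $v'$ vertices, $m'$ edges, and degrees $d'_u$. We have
\[
 \sum_ud'_u\log d'_u\le\sum_u(d'_u-2)\log n^{1/10}+2\sum_u\log d'_u\le\tfrac15(m'-v')\log n+O(n).
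\]
So Lemma~\ref{lem:psi}(b) gives $\frac45(m'-v')\log n+\log|\Aut F'|=O(n)$, where both terms are nonnegative. Hence $m'-v'=O(n/\log n)$. This also bounds the number of components of $F'$ that are not cycles.

At most $n/\log n$ components are cycles of length greater than $\log n$. Suppose that $t\geq1$ components are shorter cycles. They have at most $\log n$ different lengths, so $\log|\Aut F'|\ge t\log(t/(e\log n))$, and therefore $t=O(n/\log n)$. Finally, $|D|$ equals $m'-v'$ plus the number of components of $F'$.
\end{proof}

Subdivide once every edge of $D$ and every edge with both ends in $A$. The vertices of $A$ and the vertices subdividing the edges of $D$ are called \emph{hubs}. They form an independent set. Number them $1,\dots,b$, where $b=|A|+|D|=O(n/\log n)$. Split hub $i$ into leaves, one for each incident edge. We call these leaves \emph{stubs}, denote their set by $S_i$, and put $w_i:=|S_i|$.

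The result is a forest. Choose a vertex that is not a stub in each component, and join these vertices to a new root. This gives a rooted tree $T$ with at most $4n$ vertices. Deleting the root and identifying each $S_i$ to a single vertex recovers a subdivision of $F$.

The vertices of $T$ other than the root are of three \emph{kinds}: vertices of $F$, subdividing vertices, and stubs. Put $k:=\lfloor\frac1{100}\log_2n\rfloor$. A vertex of $T$ is \emph{heavy} if it is the root or if the subtree below it has more than $k$ vertices. Let $\Gamma_0$ be the group of automorphisms of $T$ that preserve kinds and fix every heavy vertex. Let $\Gamma_i$ be the subgroup that maps each of $S_1,\dots,S_i$ to itself. The orbit $\Gamma_{i-1}S_i$ is the family of choices that will be open to hub $i$. The next lemma says that these families are large.

\begin{LEM}\label{lem:orbits}
$\displaystyle\sum_{i=1}^b\Big(w_i\log\frac n{w_i}-\log|\Gamma_{i-1}S_i|\Big)\le O(n)$.
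\end{LEM}
\begin{proof}
By the orbit--stabiliser theorem, $\prod_i|\Gamma_{i-1}S_i|=|\Gamma_0|/|\Gamma_b|$. An element of $\Gamma_b$ induces an automorphism of $F$ that fixes $A$ pointwise, and it is determined by this automorphism. Hence $|\Gamma_b|\le|\Aut F|$.

Let $\Gamma$ be the group of all automorphisms of $T$ that fix the root and preserve kinds, and let $c_x$ be the number of children of $x\in V(T)$. There are $\prod_xc_x!$ ways to order the children of all vertices. The orbits of $\Gamma$ on these orderings correspond to distinct plane trees with kinds, of which there are at most $12^{|T|}$. Thus $|\Gamma|\ge12^{-|T|}\prod_xc_x!$.

The heavy vertices with no heavy child number at most $4n/k$, and an automorphism that fixes them fixes all heavy vertices. So $\Gamma_0$ has index at most $\lceil4n/k\rceil!=e^{O(n)}$ in $\Gamma$. Let $t$ be the number of children of the root. Since $c_u\ge d_u-1$ for $u\in V(F)\setminus A$, we obtain
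\[
 \log|\Gamma_0|\ge t\log n+\sum_{u\in V(F)\setminus A}d_u\log d_u-O(n).
\]
Also $\sum_iw_i\log w_i\ge\sum_{u\in A}d_u\log d_u$. Subdividing does not change the number of edges minus the number of vertices, so $m-v=\sum_iw_i-t-b$. Altogether, the sum in the lemma is at most $\Psi_n(F)+b\log n+O(n)$. This is at most $O(n)$ by Lemma~\ref{lem:psi}(a).
\end{proof}

Next we simplify the structure of the orbits. A \emph{product family of width $J$} is given by disjoint sets $\Omega_c$, called \emph{cells}, and for each $c$ a nonempty family $\mathcal S_c$ of $j_c$-element subsets of $\Omega_c$, where $j_c\le J$. Its members are the sets $\bigcup_cY_c$ with $Y_c\in\mathcal S_c$ for all $c$.

\begin{LEM}\label{lem:product}
Each orbit $\Gamma_{i-1}S_i$ contains a product family of width $n^{1/50}$ with at least $(2e^3)^{-w_i}|\Gamma_{i-1}S_i|$ members.
\end{LEM}
\begin{proof}
Colour the vertices of $T$ by their kind and by membership in $S_1,\dots,S_{i-1}$. A \emph{row} is the subtree below a vertex that is not heavy but has a heavy parent. Each row has at most $k$ vertices, and each stub lies in exactly one row. Two rows are in the same \emph{class} if they have the same parent and are isomorphic as coloured rooted trees. The group $\Gamma_{i-1}$ acts on different classes independently. Within a class it permutes the rows arbitrarily and applies arbitrary automorphisms to each of them. So we may treat each class separately.

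Fix a class with $\mu$ rows, of which $t$ meet $S_i$. The \emph{pattern} of a row is its intersection with $S_i$, up to isomorphism of coloured rows. There are at most $2^k$ nonempty patterns $\sigma$. Say that $\sigma$ occurs in $t_\sigma$ rows and can be realised in a given row in $o_\sigma$ ways. The orbit of the part of $S_i$ in this class has size
\begin{equation}\label{eq:orbit}
 \frac{(\mu)_t}{\prod_\sigma t_\sigma!}\prod_\sigma o_\sigma^{t_\sigma}.
\end{equation}

If $t<2^{k+1}$, let the stubs of the class form one cell, with this orbit as its family. Otherwise put $r:=\lfloor t/2^k\rfloor$. Sort the rows by pattern, and deal them cyclically into $r$ groups. Group $j$ gets $\mu_j\ge\mu/(2r)$ rows. Of these, $t_j\le2^{k+1}$ meet $S_i$, and $t_{\sigma j}\le t_\sigma/r+1$ have pattern $\sigma$. Let the stubs of each group form a cell. Its family is the orbit of its part of $S_i$ under the automorphisms that move only rows of that group, and the size of this family is given by the analogue of \eqref{eq:orbit}. We have
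\[
 \prod_j(\mu_j)_{t_j}\ge\Big(\frac\mu{2er}\Big)^t
 \qquad\text{and}\qquad
 \prod_jt_{\sigma j}!\le\Big(\frac{t_\sigma}r+1\Big)^{t_\sigma}\le\Big(\frac er\Big)^{t_\sigma}t_\sigma!\,e^r .
\]
As $r2^k\le t$, the product of the sizes of the $r$ families is at least $(2e^3)^{-t}$ times \eqref{eq:orbit}.

The numbers $t$ sum to at most $w_i$ over all classes, and every cell contains at most $k2^{k+1}\le n^{1/50}$ elements of $S_i$.
\end{proof}

\section{Finding small connected subgraphs}\label{sec:connected}

Our first tool finds a small connected set that meets many given sets. Lemmas of this kind were proved with random walks by Krivelevich and Nenadov~\cite{KN1}, and connected hitting sets also feature in the recent work of Lin~\cite{Lin}. We prove the form that we need, which requires no bound on the degrees.

\begin{LEM}\label{lem:hit}
Let $G$ be a $\frac12$-expander with vertex set $U$. Let $Z\subseteq U$ have size at least $\delta|U|$, where $0<\delta\le1$, and let $Z$ be partitioned into parts $Z_c$ of size at most $|Z|/q$ each. Then there is a connected set $X$ that meets $r\ge q/4$ parts and satisfies $|X|\le Kr+1$, where $K:=24\log(1/\delta)+32$.
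\end{LEM}
\begin{proof}
Let $f:U\to\mathbb R$ change by at most $1$ along each edge, and let $a$ be a median of $f$. For an integer $t\ge0$, all vertices within distance $t$ of $\{f>a+t\}$ lie in $\{f>a\}$, which has at most $|U|/2$ elements. Expansion, applied to $f$ and to $-f$, shows that $|f-a|>t$ on at most $(2/3)^t|U|$ vertices. So if $x$ and $y$ are independent uniformly random elements of $Z$, then
\begin{equation}\label{eq:conc}
 \EE|f(x)-f(y)|\le2\sum_{t\ge0}\min\big(1,(2/3)^t/\delta\big)\le\frac K4 .
\end{equation}

For a set $I$ of parts and a vertex $u$, define
\[
 f_I(u):=\max_X\big(K\cdot|\{c\in I:X\cap Z_c\ne\emptyset\}|-|X|\big),
\]
where $X$ ranges over the connected sets containing $u$. Fix a maximiser $X_{I,u}$. The function $f_I$ changes by at most $1$ along each edge. Since $f_I\ge-1$, a maximiser that meets $r$ parts has at most $Kr+1$ vertices. We may therefore suppose, for a contradiction, that every $X_{I,u}$ meets fewer than $q/4$ parts.

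Let $I$ be a uniformly random set of parts, independent of $x$ and $y$. Let $c$ be the part containing $x$, and put $I^+:=I\cup\{c\}$ and $I^-:=I\setminus\{c\}$. Every set containing $x$ meets $Z_c$, so
\[
 f_{I^+}(x)-f_{I^-}(x)=K .
\]
On the other hand, $f_{I^+}(y)-f_{I^-}(y)$ is at most $K$, and it is zero unless $X_{I^+,y}$ meets $Z_c$. The distributions of $(I^+,x,y)$ and $(I^-,x,y)$ average to the distribution of $(I,x,y)$. Hence
\[
 \EE\big[f_{I^+}(y)-f_{I^-}(y)\big]\le2K\cdot\PP(X_{I,y}\cap Z_c\ne\emptyset)<\frac K2 .
\]
Subtracting, we get
\[
 \frac K2<\EE|f_{I^+}(x)-f_{I^+}(y)|+\EE|f_{I^-}(x)-f_{I^-}(y)|=2\,\EE|f_I(x)-f_I(y)|,
\]
which contradicts \eqref{eq:conc}.
\end{proof}

We will repeatedly remove connected sets from an expander and restore its expansion, in the manner of~\cite{PRS,KN1}. The stubs must remain reachable throughout. For this we use a special case of the theorem of Friedman and Pippenger~\cite{FP}, whose proof we recall.

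\begin{LEM}\label{lem:FP}
Suppose that every set $X$ of at most $2s$ vertices of a nonempty graph has at least $4|X|$ neighbours. Then one can grow a rooted binary tree in the graph so that, as long as the tree has fewer than $s$ vertices, any requested tree vertex with fewer than two children can be given a new child.
\end{LEM}
\begin{proof}
Let $W$ be the vertex set of the current tree. Let $\beta(x)$ be $2$ minus the number of children of $x$, so that $\beta(x)=2$ for $x\notin W$. Let $N^*(X)$ be the set of vertices with a neighbour in $X$. The function $f(X):=|N^*(X)\setminus W|-\sum_{x\in X}\beta(x)$ is submodular. We maintain the invariant that $f(X)\ge0$ whenever $|X|\le2s$, which holds when $|W|=1$.

Call such a set \emph{tight} if $f(X)=0$. As $f(X)\ge2|X|-s$, tight sets have at most $s/2$ elements. By submodularity they are closed under unions. Given a requested vertex $x$, let $X^*$ be the union of all tight sets not containing $x$. Since $f(X^*\cup\{x\})\ge0$ and $\beta(x)>0$, the vertex $x$ has a neighbour outside $W\cup N^*(X^*)$. Make this neighbour a child of $x$. Then $f$ decreases, by one, only on sets that avoid $x$ and were not tight.
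\end{proof}

\begin{LEM}\label{lem:link}
Let $G$ be a joined graph on $N$ vertices, with $N$ large. Let $T$ be a rooted tree with at most $N/100$ vertices, and let $\Omega$ be a set of its leaves. There are a model of $T$ in $G$ and a set $U$ disjoint from the model such that
\begin{enumerate}[label=\rm(\Alph*)]
\item $G[U]$ is a $\frac12$-expander;
\item there are distinct vertices $\varphi(s)\in U$, for $s\in\Omega$, such that $\varphi(s)$ is adjacent to the branch set of $s$.
\end{enumerate}
Moreover, suppose that we repeatedly \emph{claim} a subset of $U$ and remove it from $U$, claiming at most $N/100$ vertices in total. After each claim, {\rm(A)} and {\rm(B)} can be restored by shrinking $U$ further, enlarging the branch sets of $\Omega$ by vertices that have never been in $U$, and redefining $\varphi$.
\end{LEM}
\begin{proof}
Put $g:=\lceil N/200\rceil\le N/150$. To \emph{clean} a set $Y$ is to discard from it, for as long as possible, a nonempty set $X\subseteq Y$ with $|X|\le g$ that has fewer than $4|X|$ neighbours in $Y\setminus X$. Suppose that $Y$ is cleaned several times, with other vertices removed in between, and that it always has at least $9g$ vertices. Then fewer than $g$ vertices are discarded in total. Otherwise, consider the first moment at which the union $B$ of the discarded sets has $|B|\ge g$. At this moment $|B|<2g$, so $B$ has fewer than $8g$ neighbours in $Y$. Then $g$ vertices of $Y$ have no neighbour in $B$, although $G$ is joined.

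After cleaning, each $X\subseteq Y$ with $|X|\le g$ has at least $4|X|$ neighbours in $Y\setminus X$, and each larger $X$ has more than $|Y|-|X|-g$. So $G[Y]$ is a $\frac12$-expander in which every set $X$ with $|X|\le|Y|/6$ has at least $4|X|$ neighbours.

Split $V(G)$ into sets $V_1$ and $V_2$ of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. A maximal matching between them misses fewer than $g$ vertices of $V_1$. Clean the set of matched vertices of $V_1$. The resulting set $Y_1$ has at least $0.48N$ vertices, so Lemma~\ref{lem:FP} applies to $G[Y_1]$ with $s=\lfloor N/25\rfloor$. Let $U$ be obtained by cleaning $V_2$, and clean $U$ again after each claim. Then (A) always holds, and $|V_2\setminus U|\le N/100+g$.

In $G[Y_1]$, grow a binary tree with at most $2|T|$ vertices that contracts to $T$, so that each element of $\Omega$ is represented by a leaf, called its \emph{tip}. Whenever the matching partner of a tip is not in $U$, give the tip a child, add the child to the same branch set, and make it the new tip. Each such step is caused by a different vertex of $V_2\setminus U$. So the binary tree never has more than $3N/100+g<\lfloor N/25\rfloor$ vertices, and every step is possible. The matching partners of the tips satisfy (B).
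\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $G$ be a joined graph on $N\ge C_0\kappa(F)$ vertices. Put $n:=\lfloor N/C_1\rfloor$, where $C_1$ is a large absolute constant. By choosing $C_0$ large in terms of $C_1$, we ensure that $\kappa(F)\le n$ and that $n$ is large in terms of $C_1$. In particular, $\log N\le2\log n$.

Take $T$, $S_i$, $w_i$, and $\Gamma_i$ from Section~\ref{sec:decomp}, and apply Lemma~\ref{lem:link} with $\Omega$ the set of stubs. To \emph{link} two stubs $s$ and $s'$ is to claim a shortest path from $\varphi(s)$ to $\varphi(s')$ in $G[U]$. By (A), this path has $O(\log N)$ vertices.

We proceed in stages $i=1,\dots,b$. After stage $i$ we will have an element $\gamma_i\in\Gamma_0$ with the following property. For each $j\le i$, the branch sets of the stubs in $\gamma_iS_j$ and the vertices claimed in stage $j$ together form a connected set. After stage $b$, contracting these $b$ disjoint sets shows that a subdivision of $F$ is a minor of $G$, because $\gamma_b$ is an automorphism of $T$. So it remains to carry out the stages while claiming at most $N/100$ vertices.

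Let $\gamma_0$ be the identity. In stage $i$ we may connect any set of stubs of the form $\gamma_{i-1}\gamma S_i$ with $\gamma\in\Gamma_{i-1}$, and then put $\gamma_i:=\gamma_{i-1}\gamma$. By Lemma~\ref{lem:product}, these sets include a product family $(\Omega_c,\mathcal S_c)$ of width $J:=n^{1/50}$ with at least $(2e^3)^{-w_i}|\Gamma_{i-1}S_i|$ members.

We select the elements of a member of this family gradually. When $s\in\Omega_c$ is selected, we replace $\mathcal S_c$ by $\{Y\setminus\{s\}:s\in Y\in\mathcal S_c\}$. Let $w$ be the number of stubs that remain to be selected, and define the potential
\[
 \Phi:=\log\frac{N^w}{w!}-\sum_c\log|\mathcal S_c| .
\]
There are at most $N$ stubs, so $\Phi\ge0$ at all times. The initial value satisfies
\begin{equation}\label{eq:phi}
 \Phi_i\le w_i\log\frac N{w_i}-\log|\Gamma_{i-1}S_i|+O(w_i).
\end{equation}

\medskip\noindent\emph{Selecting a batch of stubs.}
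Suppose that $w\ge J\log^4N$. For $s\in\Omega_c$, let $p_s$ be the proportion of the sets in $\mathcal S_c$ that contain $s$. The numbers $p_s$ sum to $w$, and those in any one cell sum to at most $J$. The stubs with $p_s<w/(2N)$ contribute at most $w/2$ to the sum. Since $\sum_{l\ge0}(l+1)^{-2}<2$, there is an integer $0\le l\le\log_2N+1$ such that
\[
 Z:=\Big\{s:\ 2^{l-1}\le\frac{p_sN}w<2^l\Big\}\qquad\text{satisfies}\qquad\sum_{s\in Z}p_s\ge\frac w{4(l+1)^2}.
\]
It follows that $|Z|\ge2^{-l}N/(4(l+1)^2)$, and that each cell contains at most
\[
 \frac{JN}{2^{l-1}w}\le\frac{8J(l+1)^2}w\,|Z|\le\frac{|Z|}{4\log N}
\]
elements of $Z$.

Apply Lemma~\ref{lem:hit} in $G[U]$ to the set $\varphi(Z)$, partitioned according to the cells. We obtain a connected set $X\subseteq U$ and $r\ge\log N$ stubs $s\in Z$, lying in distinct cells, such that $\varphi(s)\in X$ for each of them and $|X|=O((l+1)r)$. Claim $X$ and select these $r$ stubs. If this is not the first batch of the stage, link one of them to a stub selected earlier in the stage. In total the batch claims $O((l+1)r)$ vertices.

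Consider the effect of the $r$ selections on $\Phi$, one at a time. They are made in distinct cells, so selecting $s$ multiplies $\prod_c|\mathcal S_c|$ by exactly $p_s$. It also divides $N^w/w!$ by $N$ over the current number of remaining stubs, and this ratio only grows during the batch. Hence each selection decreases $\Phi$ by at least $(l-1)\log2$. As $\Phi\ge0$, the sum of $(l-1)r\log2$ over the batches so far is never more than $\Phi_i$. So all the batches of stage $i$ together claim $O(w_i+\Phi_i)$ vertices.

\medskip\noindent\emph{Finishing the stage.}
Once $w<J\log^4N$, choose any set from each $\mathcal S_c$. Select the stubs in these sets one by one, linking each to a stub selected earlier in the stage, if there is one. This claims $O(\min(w_i,J\log^4N)\log N)$ vertices.

\medskip\noindent\emph{Counting the claimed vertices.}
The hubs that come from $D$ have $w_i=2$. By Lemma~\ref{lem:fewcycles}, the finishing steps of all stages claim
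\[
 O\big(|A|\,J\log^5N+|D|\log N\big)=O(n)
\]
vertices. Since $\sum_iw_i\le2n$, Lemma~\ref{lem:orbits} and \eqref{eq:phi} show that the batches of all stages claim
\[
 O\Big(\sum_i(w_i+\Phi_i)\Big)=O\big(n\log(N/n)\big)
\]
vertices. These bounds are valid at every moment of the process. The total is $O(N\log C_1/C_1)$, which is less than $N/100$ if $C_1$ is large. Thus Lemma~\ref{lem:link} applies throughout, and the proof is complete.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

The negative results follow from a first moment bound of the type used for complete minors in~\cite{BCE,FKO1}. Call a random graph $G$ on $[n]$ \emph{$K$-diffuse} if it always has at most $Kn$ edges and $\PP(Q\subseteq G)\le K^nn^{-|E(Q)|}$ for every graph $Q$ on $[n]$.

\begin{LEM}\label{lem:first}
For every $K\ge1$ there is $K'$ such that a $K$-diffuse graph on $[n]$ has an $F$ minor with probability at most $\exp(K'n-\kappa(F))$.
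\end{LEM}
\begin{proof}
We may assume that $v\le n$ and $m\le Kn$. A \emph{witness} consists of disjoint trees $T_u$, one for each $u\in V(F)$, together with one edge between $T_u$ and $T_{u'}$ for each edge $uu'$ of $F$. The group $\Aut F$ acts freely on witnesses by permuting the indices. So a graph with an $F$ minor contains at least $|\Aut F|$ witnesses.

There are at most $2^n$ choices for the orders $s_u$ of the trees. Given these, a witness has $m+\sum_u(s_u-1)$ edges. By Cayley's formula, the number of such witnesses in $K_n$ is at most $\prod_u(en)^{s_u}s_u^{d_u}$. Since $s^d\le d^de^s$, the expected number of witnesses is at most
\[
 (2e^2K)^n\,n^{v-m}\prod_ud_u^{d_u}.
\]
By Markov's inequality, the probability of an $F$ minor is at most $(2e^2K)^ne^{-\Psi_n(F)}$. Finally, Lemma~\ref{lem:psi}(a), applied with $(K+1)n$ in place of $n$, gives $\Psi_n(F)=\kappa(F)+O_K(n)$.
\end{proof}

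\begin{proof}[Proof of Theorem~\ref{thm:random}(b) and Corollary~\ref{cor:worst}]
Whp $G(n,c/n)$ has at most $cn$ edges, and conditioned on this event it is $K$-diffuse for some constant $K$. The random $d$-regular graph contains a given graph with $j\le dn/2$ edges with probability
\[
 O\Big(d^{2j}\,\frac{(dn-2j-1)!!}{(dn-1)!!}\Big).
\]
By \eqref{eq:stirling}, it is also $K$-diffuse for some constant $K$. So Lemma~\ref{lem:first} gives Theorem~\ref{thm:random}(b). It also shows that the hypothesis of Corollary~\ref{cor:worst} forces $\kappa(F)=O(n)$, and then Theorem~\ref{thm:expander} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perturbed}(b)]
Put $k:=\lceil n^2p\rceil$. We can couple $G(n,p)$ so that whp it is contained in the multigraph formed by $k$ independent uniformly random ordered pairs of vertices. Condition on the multiset of the $2k$ ends of these pairs. The ends are then paired uniformly at random.

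Attach to each vertex of $H$ a path that has one \emph{marked} vertex for each end located there, and move the ends to the marked vertices. Contracting these paths recovers the perturbed graph. Now repeatedly delete unmarked leaves, and suppress the unmarked vertices of degree two. This destroys no minor of minimum degree at least $3$. What remains is a fixed tree $H'$ with $n'\in[2k,4k]$ vertices and maximum degree at most $\Delta+1$, together with a uniformly random perfect matching of its $2k$ marked vertices. Label the vertices of this graph by $[n']$ uniformly at random.

A given forest with $j$ edges and $t$ nontrivial components lies in the labelled tree with probability at most
\[
 \frac{(n')^{t}(\Delta+1)^j}{(n')_{j+t}}\le\big(e(\Delta+1)\big)^{n'}(n')^{-j}.
\]
Given the labelling, $j$ specified pairs lie in the matching with probability at most $e^{O(n')}(n')^{-j}$, by \eqref{eq:stirling}. Sum over the ways to split the edges of a graph between the tree and the matching. This shows that the union is $K$-diffuse for some $K=K(\Delta)$, and Lemma~\ref{lem:first} completes the proof.
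\end{proof}

\section{Discussions}\label{sec:disc}

Theorem~\ref{thm:random} implies that $\kappa$ is minor-monotone up to a constant factor: if $F'$ is a minor of $F$, then $\kappa(F')=O(\kappa(F))$. This is not apparent from \eqref{eq:explicit}. The theorem also shows that the first moment of $F$ alone locates the threshold for an $F$ minor. There is no maximum over subgraphs and no logarithmic gap, in contrast with thresholds for subgraphs~\cite{KK}.

Corollary~\ref{cor:worst} is specific to containing one given graph, and it fails for general minor-monotone properties. Indeed, a bounded-degree expander $G$ on $N$ vertices has only $e^{O(N)}$ minors. So the random cubic graph on $\Theta(N)$ vertices whp has the property of not being a minor of $G$, whereas $G$ does not.

We have not tried to optimise the constants. In Theorem~\ref{thm:expander}, the bound on the degrees is used only in Lemma~\ref{lem:amplify}, and we do not know whether it is needed. More generally, the conjecture of Alon, Seymour, and Thomas~\cite{AST} that $N$-vertex graphs with no $K_h$ minor have balanced separators of order $O(h\sqrt N)$ was recently proved by Lin~\cite{Lin} and by Conroy, Le, and Spalding-Jamieson~\cite{CLS}. As $\kappa(K_h)\asymp h^2$, our results suggest a form of this theorem for every excluded minor.

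\begin{PROB}
Does every $N$-vertex graph with no $F$ minor have a balanced separator of order $O\big(\sqrt{\kappa(F)N}\big)$, with an absolute implicit constant?
\end{PROB}

By Theorem~\ref{thm:random}(b), no smaller function of $F$ could replace $\kappa(F)$ here. For randomly perturbed graphs, the case of growing maximum degree remains open.

\begin{PROB}
Given $F$ and a tree $H$ with arbitrary degrees, determine up to a constant factor how many random edges must be added to $H$ to create an $F$ minor.
\end{PROB}

\end{document}
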